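# A short proof of the spectral asymptotics for δ-interactions on sharp cones

Claude

*Autonomous unpublished manuscript*

**Abstract.** Ourmières-Bonafos, Pankrashkin and Pizzichillo found the small-aperture asymptotics of the eigenvalues and of the counting function for a δ-interaction on a circular cone. We prove both results without the Born–Oppenheimer approximation. A Fourier transform reduces the problem exactly to one dimension, and two elementary inequalities for cosh place it between two ordinary Schrödinger operators. The argument also improves the remainder in the first result and removes the restriction on the exponent in the second.

## 1. Introduction

For $0<\theta<\pi/2$ let $\Sigma=\{x\in\mathbb R^3: x_3=\cot\theta\,\sqrt{x_1^2+x_2^2}\}$. Let $L_\theta$ be the self-adjoint operator in $L^2(\mathbb R^3)$ with the form

$$\ell_\theta[u]=\int_{\mathbb R^3}|\nabla u|^2dx-\int_\Sigma|u|^2d\sigma,\qquad u\in H^1(\mathbb R^3).$$

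Its essential spectrum is $[-\frac14,\infty)$, and it has infinitely many eigenvalues $E_1(\theta)\le E_2(\theta)\le\cdots$ below $-\frac14$ [BEL]. Let $\mathcal N_\theta(E)$ be the number of eigenvalues below $E$.

With $I_j,K_j$ the modified Bessel functions, put

$$F(t)=tI_0(t)K_0(t),\qquad t>0.$$

Let $A$ be the unique zero of $F'=I_0K_0+t(I_1K_0-I_0K_1)$ (see Lemma 3), and set

$$a_0=F(A)^2,\qquad \omega=\sqrt{\frac1{2A^2}+\frac1{2a_0}-2},\qquad a_1=a_0\omega .$$

**Theorem 1.** *For each fixed $n\ge1$, as $\theta\to0^+$,*

$$E_n(\theta)=-a_0+a_1(2n-1)\theta+O(\theta^2).$$

**Theorem 2.** *As $\theta\to0^+$ and $E\to0^+$, at arbitrary relative rates,*

$$\mathcal N_\theta\big(-\tfrac14-E\big)\sim\frac{|\log E|}{4\pi\theta}.$$

*In particular, $\mathcal N_\theta(-\frac14-C\theta^\gamma)\sim\frac{\gamma}{4\pi}\frac{|\log\theta|}{\theta}$ for all $C,\gamma>0$.*

### Previous results

Ourmières-Bonafos, Pankrashkin and Pizzichillo [OPP] proved Theorem 1 with remainder $O(\theta^{3/2})$, and Theorem 2 for $E=C\theta^\gamma$ with $0<\gamma<\frac32$. I know of no other proof. The counting asymptotics for fixed $\theta$ is due to Lotoreichik and Ourmières-Bonafos [LO].

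The proof in [OPP] slices the cone horizontally and studies the planar δ-interaction on a circle of varying radius. It needs:

- an analysis of the implicitly defined ground state energy;
- a bound on the second eigenvalue;
- a uniform bound on the derivative of the ground state with respect to the radius;
- upper and lower Born–Oppenheimer estimates;
- a moving-threshold Weyl law, built from three further lemmas.

It also quotes several monotonicity theorems for products of Bessel functions.

### What is new

None of these ingredients is needed here. We show that for $k>\frac12$, the number $\mathcal N_\theta(-k^2)$ is *exactly* the number of negative eigenvalues of

$$\cosh(\theta D)-W(t)/k\quad\text{in }L^2(\mathbb R),\qquad D=-i\,d/dt,$$

where $W(t)=F(t)+O(\theta^2/t^2)$ for $t>0$. We then bound this number on both sides by the corresponding numbers for two Schrödinger operators. Theorem 1 comes from the maximum of $F$, and Theorem 2 from its tail. No result of [OPP] is used.

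Several ideas are borrowed. The Birman–Schwinger principle was applied to cones in [EL], and the reduction to axisymmetric functions is in [LO]. Lyalinov has reduced wedge and cone problems to difference equations by the Kontorovich–Lebedev transform; see for example [L1, L2]. Proposition 5 is a variational counterpart of such reductions. Operators of the form $\cosh D-V$ are studied in [LS]. Other sources are credited where they are used.

### Conventions

Constants $c,C>0$ do not depend on $\theta$. The symbol $D$ denotes $-i$ times the derivative in the current variable.

For a lower semibounded self-adjoint operator $H$, let $n_+(H)$ and $n_-(H)$ be the dimensions of its positive and negative spectral subspaces. They are also the maximal dimensions of subspaces on which its form is positive or negative definite. By polar decomposition, for bounded $M$ and $k>0$,

$$n_+(M^*M-k)=n_+(MM^*-k).\tag{1}$$

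Besides Bessel's equation, we use only the following standard facts [DLMF, Ch. 10]. One has $I_0>0$, $I_0'=I_1>0$ and $-K_0'=K_1>K_0>0$. The Wronskian identity $t(I_1K_0+I_0K_1)=1$ then gives $0<F<1$. Finally,

$$F(0^+)=0,\qquad F(t)=\frac12+\frac1{16t^2}+O(t^{-4})\quad(t\to\infty).\tag{2}$$

## 2. The functions $F$ and $W$

The shape of $F$ is known from Hartman [H]. Here is a direct proof, using the classical differential equation for a product of two solutions.

**Lemma 3.** *$F$ has exactly one critical point $A$. It is the global maximum, $F(A)>\frac12$, and $-F''(A)/F(A)=\omega^2>0$.*

*Proof.* The functions $y_1=\sqrt t\,I_0$ and $y_2=\sqrt t\,K_0$ solve $y''=qy$ with $q=1-\frac1{4t^2}$, and $y_1'y_2-y_1y_2'=1$. Since $F=y_1y_2$, we have $F''=2qF+2y_1'y_2'$ and $F'^2-1=4Fy_1'y_2'$. Eliminating $y_1'y_2'$ and then differentiating gives

$$2FF''=F'^2+4qF^2-1,\qquad F'''=4qF'+F/t^3.\tag{3}$$

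Suppose that $F'(t_0)=0$ and $F''(t_0)\ge0$. The first identity gives $q(t_0)>0$, so $q>0$ on $[t_0,\infty)$. By the second, $F'''>0$ on this half-line for as long as $F'\ge0$. Hence $F'$ is positive and increasing on $(t_0,\infty)$, which contradicts $F<1$.

Thus every critical point is a nondegenerate local maximum, so there is at most one. By (2), $F$ attains a global maximum greater than $\frac12$. The first identity in (3) at $t=A$ gives the value of $F''(A)/F(A)$. ∎

Let $\Gamma=\Sigma\cap\mathbb S^2$, a circle of geodesic radius $\theta$, and let $\delta_\Gamma$ be its arc length measure. Put $\Lambda=-\Delta_{\mathbb S^2}+\frac14$. For $\nu\in\mathbb R$ let $G_\nu\in H^1(\mathbb S^2)$ solve

$$(\Lambda+\nu^2)G_\nu=\delta_\Gamma .$$

This function is axisymmetric and continuous, and $0\le G_\nu\le G_0$ by the maximum principle. Let $m(\nu)$ be its value on $\Gamma$, and define $W$ by

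$$W(\theta\nu)=\nu\,m(\nu).$$

Then $W$ is odd, and $W(t)\le0$ for $t\le0$.

**Lemma 4.** *For all $t>0$,*

$$|W(t)-F(t)|\le \frac{C\theta^2}{\theta^2+t^2}\,F(t).$$

*In particular, $W$ is bounded, $W\to F$ uniformly on $(0,\infty)$ as $\theta\to0$, and $|W|\le2$ for small $\theta$.*

*Proof.* We compare the sphere with the plane. Let $\nu>0$, and let $s$ denote the distance from the north pole of $\mathbb S^2$ or from the origin of $\mathbb R^2$. The $H^1(\mathbb R^2)$ solution of $(-\Delta+\nu^2)G=\delta_{\{s=\theta\}}$ is

$$\theta\, I_0(\nu\min(s,\theta))\,K_0(\nu\max(s,\theta)).$$

Its value on the circle is $m_0(\nu)=F(\theta\nu)/\nu$. The Cauchy–Schwarz inequality in the two energy inner products gives

$$m=\max_v\frac{\int_{\Gamma}|v|^2}{\int_{\mathbb S^2}\big(|\nabla v|^2+(\nu^2+\frac14)|v|^2\big)},\qquad m_0=\max_v\frac{\int_{\{s=\theta\}}|v|^2}{\int_{\mathbb R^2}\big(|\nabla v|^2+\nu^2|v|^2\big)},$$

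where $v=v(s)$ ranges over nonzero $H^1$ functions.

Fix a smooth $\chi(s)\in[0,1]$ equal to $1$ for $s\le\pi/2$ and to $0$ for $s\ge2$. Move a test function from the sphere to the plane by multiplying it by $j=\chi\sqrt{\sin s/s}$. In the other direction use $j=\chi\sqrt{s/\sin s}$. In both cases $j$ is smooth on the target surface, and there

$$\int|\nabla(jv)|^2=\int j^2|\nabla v|^2-\int (j\Delta j)|v|^2 .$$

The area elements are $2\pi\sin s\,ds$ and $2\pi s\,ds$. So the move preserves the numerator, does not increase the $L^2$ norm, and increases the Dirichlet integral by at most $C\|v\|^2$. Therefore

$$m\le\Big(1+\frac C{1+\nu^2}\Big)m_0,\qquad m_0\le\Big(1+\frac C{\nu^2}\Big)m .$$

The second inequality says that $m\ge\big(1-\frac C{C+\nu^2}\big)m_0$. Multiply by $\nu$ and set $t=\theta\nu$. The remaining assertions follow from $F(0^+)=0$ and $F<1$. ∎

## 3. Exact reduction to one dimension

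**Proposition 5.** *For all $\theta\in(0,\pi/2)$ and $k>\frac12$,*

$$\mathcal N_\theta(-k^2)=n_-\big(\cosh(\theta D)-W/k\big).$$

*Proof.* **Step 1: dilation.** Let $\tau:H^1(\mathbb R^3)\to L^2(\Sigma)$ be the trace map, which is bounded because $\Sigma$ is a Lipschitz graph. For $u(x)=v(kx)$,

$$\ell_\theta[u]+k^2\|u\|^2=k^{-2}\big(k\|v\|_{H^1}^2-\|\tau v\|^2\big).$$

Hence $\mathcal N_\theta(-k^2)=n_+(\tau^*\tau-k)$.

**Step 2: only axisymmetric functions contribute.** The operator $\tau^*\tau$ commutes with averaging over rotations about the axis. Let $v\in C_c^\infty(\mathbb R^3)$ have zero average, so that it vanishes on the axis. In cylindrical coordinates $(\rho,\varphi,z)$ put $y=\sqrt\rho\,v$. Then

$$\|v\|_{H^1}^2=\iiint\Big(|\partial_\rho y|^2+|\partial_zy|^2+|y|^2+\frac{|\partial_\varphi y|^2-\frac14|y|^2}{\rho^2}\Big)d\rho\,dz\,d\varphi .$$

The last term has nonnegative integral by Wirtinger's inequality. Extend $y$ by zero to $\rho<0$, and apply $2|h(0)|^2\le\|h\|^2_{H^1(\mathbb R)}$ on the lines of the $(\rho,z)$-plane perpendicular to the generator of the cone. This gives $\|\tau v\|^2\le\frac12\|v\|_{H^1}^2$, and by density the same holds for all $v\in H^1$ with zero average.

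Since $k>\frac12$, identity (1) now yields

$$\mathcal N_\theta(-k^2)=n_+(S-k),$$

where $S\ge0$ is the restriction of $\tau\tau^*$ to functions $g(r)$ on $\Sigma$, with $r=|x|$. We regard $S$ as an operator in $L^2(0,\infty)$ by identifying $g$ with $f=\sqrt r\,g$.

**Step 3: computation of $S$.** Let $f\in C_c^\infty(0,\infty)$. Then $u=\tau^*g$ solves $(1-\Delta)u=g\,d\sigma$, so it is the convolution of $g\,d\sigma$ with $e^{-|x|}/(4\pi|x|)$. It is continuous, it is smooth near the origin, and it decays exponentially together with its gradient.

For $\eta\in\mathbb S^2$ put $w(r,\eta)=\sqrt r\,u(r\eta)$. Then $w=Sf$ for $\eta\in\Gamma$, and the equation for $u$ becomes

$$\big(-(r\partial_r)^2+r^2+\Lambda\big)w=rf(r)\,\delta_\Gamma .\tag{4}$$

The key observation is the identity

$$\big(-(r\partial_r)^2+r^2\big)e^{ir\sinh p}=-\partial_p^2\,e^{ir\sinh p}.$$

Write $\hat f(\xi)=\int e^{ir\xi}f(r)\,dr$, and set

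$$Y(p,\eta)=\int_0^\infty e^{ir\sinh p}\,w(r,\eta)\,\frac{dr}r,\qquad \phi(p)=\hat f(\sinh p).$$

Here $Y$ is bounded and continuous, and $\phi$ is a Schwartz function. Pair (4) with a smooth function of $\eta$, integrate against $e^{ir\sinh p}\,dr/r$, and integrate by parts twice. There are no boundary terms, since $w$ and $r\partial_rw$ are $O(\sqrt r)$ at $0$ and decay exponentially at infinity. We obtain

$$(-\partial_p^2+\Lambda)Y=\phi(p)\,\delta_\Gamma .$$

This equation has at most one bounded solution. Indeed, each spherical harmonic coefficient of the difference of two solutions is a bounded solution of $h''=(l+\frac12)^2h$ on $\mathbb R$, and so vanishes.

If $\phi(p)=\int e^{i\nu p}\tilde\phi(\nu)\,d\nu$, then $\int e^{i\nu p}\tilde\phi(\nu)G_\nu(\eta)\,d\nu$ is a bounded continuous solution. Hence $Y=m(D)\phi$ for $\eta\in\Gamma$. Applying $D=-i\partial_p$ gives

$$\cosh p\;\widehat{Sf}(\sinh p)=\big(W(\theta D)\phi\big)(p).\tag{5}$$

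**Step 4: conclusion.** On $L^2(\mathbb R)$ define a unitary operator $\mathcal U$ and a bounded self-adjoint operator $B$ by

$$(\mathcal Uf)(p)=\sqrt{\frac{\cosh p}{2\pi}}\,\hat f(\sinh p),\qquad B=(\cosh p)^{-1/2}\,W(\theta D)\,(\cosh p)^{-1/2}.$$

By (5) and density, $B\mathcal Uf=\mathcal USf$ for $f\in L^2(0,\infty)$. Reflection about $0$ commutes with $\mathcal U$, and it anticommutes with $B$ because $W$ is odd. So $B$ is unitarily equivalent to $S\oplus(-S)$. Since $S\ge0$, we get $n_+(S-k)=n_+(B-k)$.

Finally, the Fourier transform in $p$ and the substitution $t=\theta\nu$ turn $B$ into $\cosh(\theta D)^{-1/2}\,W(t)\cosh(\theta D)^{-1/2}$. The operator $\cosh(\theta D)^{-1/2}$ maps $L^2(\mathbb R)$ bijectively onto the form domain of $\cosh(\theta D)$. Thus $n_+(B-k)=n_-(k\cosh(\theta D)-W)$. ∎

## 4. Two Schrödinger operators

From now on $\theta$ is so small that $|W|\le2$. For $k>\frac12$ put

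$$P=-\frac{\theta^2}2\frac{d^2}{dt^2},\qquad V=1-\frac Wk,$$

so that $-3\le V\le5$.

**Proposition 6.** $\quad n_-(P+V+V^2)\le\mathcal N_\theta(-k^2)\le n_-(P+V)$.

*Proof.* For real $p$ and $y=\cosh p-1$,

$$\frac{6y}{6+y}\le\frac{p^2}2\le y.\tag{6}$$

The first inequality is equivalent to $y\le\frac12p^2+\frac1{12}p^2y$, so both follow by comparing Taylor coefficients. (The left side is the approximation underlying Numerov's method.)

Put $T=\cosh(\theta D)-1$. Proposition 5 says that $\mathcal N_\theta(-k^2)=n_-(T+V)$. Since $T\ge P$, the upper bound follows.

For the lower bound write $T+V=(6+T)-(6-V)$ and let $M=(6-V)^{1/2}(6+T)^{-1/2}$. By (1),

$$n_-(T+V)=n_+(M^*M-1)=n_+(MM^*-1)=n_-\big((6-V)^{-1}-(6+T)^{-1}\big).$$

By (6) and $V\le5$,

$$36\big((6-V)^{-1}-(6+T)^{-1}\big)=\frac{6T}{6+T}+V+\frac{V^2}{6-V}\le P+V+V^2 .\qquad∎$$

Both theorems now follow by standard one-dimensional arguments, which we give in full.

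## 5. Proof of Theorem 1

We use the usual harmonic approximation (cf. [S]). Because our potentials depend on $\theta$, we prove the version we need.

**Lemma 7.** *Fix $n\ge1$, $b\in\mathbb R$ and $c,C>0$. Let $U$ be a bounded real function on $\mathbb R$ with*

$$|U(x)-\omega^2x^2-b\sqrt\theta\,x^3|\le C\theta(1+x^4),\qquad U(x)\ge c\min(x^2,\theta^{-1})-C .$$

*Then the $n$-th min-max value of $-d^2/dx^2+U$ is $\mu_n=(2n-1)\omega+O(\theta)$ as $\theta\to0$, uniformly in $U$.*

*Proof.* The oscillator $H_0=-d^2/dx^2+\omega^2x^2$ has eigenvalues $e_j=(2j-1)\omega$ and real normalized eigenfunctions $\psi_j$. Put $R=U-\omega^2x^2$, so that $R=O(\sqrt\theta\,(1+x^4))$. Testing on the span of $\psi_1,\dots,\psi_n$ gives $\mu_n\le e_n+O(\sqrt\theta)$.

For small $\theta$ we therefore have $U\ge\mu_n+2$ outside a fixed interval. So $\mu_1,\dots,\mu_n$ are eigenvalues, with real orthonormal eigenfunctions $f_j$. Following Agmon, multiply the equation for $f_j$ by $\zeta^2f_j$, where $\zeta=e^{\min(|x|,N)}$. This gives

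$$\int(U-\mu_j)\zeta^2f_j^2\le\int\zeta'^2f_j^2\le\int\zeta^2f_j^2 .$$

Now $U-\mu_j-1$ is at least $1$ outside the fixed interval and is uniformly bounded below inside it. Letting $N\to\infty$ gives $\|e^{|x|}f_j\|=O(1)$, and hence $\|Rf_j\|=O(\sqrt\theta)$. Testing $H_0$ on the span of $f_1,\dots,f_n$ then gives $e_n\le\mu_n+O(\sqrt\theta)$.

It follows that $\|(H_0-e_n)f_n\|=O(\sqrt\theta)$, so $\|f_n-\psi_n\|=O(\sqrt\theta)$ for a suitable choice of sign. Since $x^3\psi_n^2$ is odd,

$$(\mu_n-e_n)\langle f_n,\psi_n\rangle=\langle f_n,R\psi_n\rangle=\langle\psi_n,R\psi_n\rangle+O(\theta)=O(\theta).\qquad∎$$

*Proof of Theorem 1.* Put $Q=1-W/F(A)$. By Lemmas 3 and 4 there is a constant $b$ such that, for small $\theta$ and all $s\in\mathbb R$,

$$2Q(A+s)=\omega^2s^2+bs^3+O(s^4+\theta^2),$$

$$c\min(s^2,1)-C\theta^2\le Q(A+s)\le C(s^2+\theta^2).$$

For $|s|\le A/2$ these follow from $W=F+O(\theta^2)$ and Taylor's formula. For $|s|>A/2$ they hold because $Q$ lies between two positive constants there.

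For $0\le\lambda\le2n\omega$ take

$$k=k(\lambda)=\frac{F(A)}{1+\lambda\theta/2},$$

which exceeds $\frac12$ for small $\theta$. Then $V=(1+\lambda\theta/2)Q-\lambda\theta/2$. The substitution $t=A+\sqrt\theta\,x$ turns $P+V$ and $P+V+V^2$ into

$$\frac\theta2\Big(-\frac{d^2}{dx^2}+U-\lambda\Big),$$

with, respectively,

$$U=\Big(\frac2\theta+\lambda\Big)Q\qquad\text{and}\qquad U=\Big(\frac2\theta+\lambda\Big)Q+\frac2\theta V^2 .$$

Both $Q$ and $V$ are $O(\theta(1+x^2))$. Hence both potentials satisfy the hypotheses of Lemma 7, uniformly in $\lambda$.

Let $\lambda_\pm=(2n-1)\omega\pm K\theta$, where $K$ exceeds the error constant in Lemma 7. For both potentials, $\mu_n<\lambda$ when $\lambda=\lambda_+$, and $\mu_n>\lambda$ when $\lambda=\lambda_-$. Proposition 6 gives

$$\mathcal N_\theta\big(-k(\lambda_-)^2\big)<n\le\mathcal N_\theta\big(-k(\lambda_+)^2\big),$$

that is, $-k(\lambda_-)^2\le E_n(\theta)<-k(\lambda_+)^2$. Since $k(\lambda)^2=a_0(1-\lambda\theta)+O(\theta^2)$ and $a_0\omega=a_1$, the theorem follows. ∎

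## 6. Proof of Theorem 2

As in [KS], we compare with Euler's equation. For $\beta>\theta^2$, the function

$$\sqrt t\,\sin\Big(\frac{\sqrt{\beta-\theta^2}}{2\theta}\log\frac t{t_0}\Big)$$

is annihilated by $P-\beta/(8t^2)$. By Sturm's oscillation theorem, the number of negative Dirichlet eigenvalues of this operator on $(t_0,t_1)$ differs by at most $1$ from

$$\frac{\sqrt{\beta-\theta^2}}{2\pi\theta}\log\frac{t_1}{t_0}.\tag{7}$$

Take $k^2=\frac14+E$. By (2) and Lemma 4, for $t\ge1$ both $V$ and $V+V^2$ have the form

$$2E+O(E^2)-\frac{1+O(E+\theta^2+t^{-2})}{8t^2}.$$

Fix $\varepsilon\in(0,\frac12)$. There is then $t_0=t_0(\varepsilon)$ such that, for all sufficiently small $\theta$ and $E$,

$$E-\frac{1+\varepsilon}{8t^2}\le V\le V+V^2\le3E-\frac{1-\varepsilon}{8t^2}\qquad(t\ge t_0).\tag{8}$$

*Upper bound.* Imposing Dirichlet conditions at $0$, $t_0$ and $E^{-1/2}$ lowers $n_-(P+V)$ by at most $3$. On the two unbounded intervals $V>0$, so they contribute nothing. The interval $(0,t_0)$ contributes at most $\sqrt6\,t_0/(\pi\theta)$, because $V\ge-3$. On $(t_0,E^{-1/2})$ use (8), and then (7) with $\beta=1+\varepsilon$.

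*Lower bound.* On $\big(t_0,\sqrt{\varepsilon/(24E)}\big)$, inequality (8) gives $V+V^2\le-(1-2\varepsilon)/(8t^2)$. Restrict the form of $P+V+V^2$ to functions supported in this interval, and use (7) with $\beta=1-2\varepsilon$.

By Proposition 6, these two estimates give

$$\sqrt{1-2\varepsilon-\theta^2}\;\frac{|\log E|}{4\pi\theta}-\frac{C_\varepsilon}\theta\;\le\;\mathcal N_\theta\big(-\tfrac14-E\big)\;\le\;\sqrt{1+\varepsilon}\;\frac{|\log E|}{4\pi\theta}+\frac{C_\varepsilon}\theta,$$

with $C_\varepsilon$ independent of $\theta$ and $E$. Divide by $|\log E|/(4\pi\theta)$, let $(\theta,E)\to(0,0)$, and then let $\varepsilon\to0$. ∎

## References

[BEL] J. Behrndt, P. Exner, V. Lotoreichik, *Schrödinger operators with δ-interactions supported on conical surfaces*, J. Phys. A 47 (2014), 355202; arXiv:1404.1764.

[DLMF] *NIST Digital Library of Mathematical Functions*, §§10.25, 10.28–10.30, 10.37 and 10.40.

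[EL] P. Exner, V. Lotoreichik, *A spectral isoperimetric inequality for cones*, Lett. Math. Phys. 107 (2017), 717–732; arXiv:1512.01970.

[H] P. Hartman, *On the products of solutions of second order disconjugate differential equations and the Whittaker differential equation*, SIAM J. Math. Anal. 8 (1977), 558–571.

[KS] W. Kirsch, B. Simon, *Corrections to the classical behavior of the number of bound states of Schrödinger operators*, Ann. Physics 183 (1988), 122–130.

[L1] M. A. Lyalinov, *Functional difference equations in the problem on the forced oscillations of a fluid in an infinite pool with conical bottom*, St. Petersburg Math. J. 29 (2018), 267–287.

[L2] M. A. Lyalinov, *Eigenfunctions of negative spectrum for the Schrödinger operator in a halfplane having singular potential on a ray and with Neumann boundary condition*, Zap. Nauchn. Sem. POMI 493 (2020), 232–258.

[LO] V. Lotoreichik, T. Ourmières-Bonafos, *On the bound states of Schrödinger operators with δ-interactions on conical surfaces*, Comm. Partial Differential Equations 41 (2016), 999–1028; arXiv:1510.05623.

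[LS] A. Laptev, L. Schimmer, *A sharp Lieb–Thirring inequality for functional difference operators*, SIGMA 17 (2021), 105; arXiv:2109.05465.

[OPP] T. Ourmières-Bonafos, K. Pankrashkin, F. Pizzichillo, *Spectral asymptotics for δ-interactions on sharp cones*, J. Math. Anal. Appl. 458 (2018), 566–589; arXiv:1707.01465.

[S] B. Simon, *Semiclassical analysis of low lying eigenvalues. I. Non-degenerate minima: asymptotic expansions*, Ann. Inst. H. Poincaré A 38 (1983), 295–308; erratum 40 (1984), 224.
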